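\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[DNLS at the threshold mass]{Global well-posedness at the threshold mass for the derivative nonlinear Schr\"odinger equation with a defocusing quintic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35A01, 35B44}
\keywords{Nonlinear Schr\"odinger equation with derivative, global well-posedness, threshold mass, energy space}

\begin{abstract}\noindent
We consider the equation $iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0$ with $-\frac3{16}<b<0$. Its $H^1(\R)$-solutions are known to be global when their mass is less than $M^*=4\pi(1+\frac{16}3b)^{-3/2}$. At the mass $M^*$, the energy and the momentum no longer control the $H^1$-norm. We prove that all solutions of this mass are nevertheless global, both on the line and on the circle.
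\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\aligned
&i\partial_tu+\partial_x^2u+i|u|^2\partial_xu+b|u|^4u=0,\qquad t\in\R,\ x\in X,\\
&u(0,x)=u_0(x)\in H^1(X).
\endaligned\right.
\end{equation}
Here $b\in\R$, and $X$ is the line $\R$ or the circle $\R/L\Z$. On the line we put $L=\infty$. For $b=0$ the equation is a gauge equivalent form of the derivative nonlinear Schr\"odinger equation (DNLS), which models Alfv\'en waves \cite{Mj} and is completely integrable \cite{KN}. For $b\ne0$ no integrable structure is known. The equation is $L^2$-critical for every $b$, with scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{\frac12}u(\lambda^2t,\lambda x),
\end{equation}
and it conserves the mass, the energy and the momentum,
\begin{align}
M&:=\int_X|u|^2\,dx,\label{mass}\\
E&:=\int_X\Big(|u_x|^2+\frac12|u|^2\im(\bar uu_x)-\frac b3|u|^6\Big)\,dx,\label{energy}\\
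P&:=-\im\int_X\bar uu_x\,dx.\label{momentum}
\end{align}

We use the following local theory. Each $u_0\in H^1(X)$ generates a maximal solution $u\in C((-T_-,T_+);H^1(X))$. The solution depends continuously on $u_0$, stays in $H^2$ if $u_0\in H^2$, and conserves \eqref{mass}--\eqref{momentum}. Its $H^1$-norm tends to infinity at any finite endpoint of the lifespan. For the line, see Hayashi and Ozawa \cite{HO94} and Ozawa \cite{Oz}. For the circle, see Herr \cite{He}. (He treats DNLS. After a gauge transformation, \eqref{eq} differs from the equation he solves only in the coefficients of the lower order terms, which play no role in his local estimates.)

The global problem was first studied for $b=0$. Hayashi and Ozawa \cite{HO92,HO94} proved global existence for $M<2\pi$. Wu \cite{Wu1,Wu2} brought the momentum into the argument and reached $M<4\pi$, and Mosincat and Oh \cite{MO} carried his result to the circle. The threshold $M=4\pi$ was examined by variational methods in \cite{FHI,KW,Ta}. Blow-up there was finally excluded by means of complete integrability, which gives global existence for every mass; see Bahouri and Perelman \cite{BP,BP2}, and Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV}. The recent proof that the soliton of mass $4\pi$ is stable \cite{SWY} also relies on integrability.

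These tools are not available for $b\neq0$. Let
$$
\gamma:=1+\frac{16}3b.
$$
If $\gamma\le0$, the energy is coercive and all solutions are global. For $\gamma>0$, M.~Hayashi \cite{Ha} found the mass condition which corresponds to Wu's. We consider the range
$$
-\frac3{16}<b<0,\qquad\text{that is,}\qquad 0<\gamma<1,
$$
where his threshold is
$$
M^*:=4\pi\gamma^{-\frac32}.
$$
By \cite[Theorem 1.4]{Ha}, a solution on the line is global and bounded in $H^1$ if
\begin{equation}\label{hayashi}
M<M^*,\qquad\text{or}\qquad M=M^*\ \text{ and }\ P<0.
\end{equation}
To our knowledge, the case $M=M^*$, $P\ge0$ has remained open. It includes the data with $M=M^*$, $E<0$ and $P>0$, which are compared in \cite{Ha} with the blow-up data of the focusing quintic Schr\"odinger equation. For that equation, blow-up does occur at the threshold mass \cite{We,Me}.

We show that it does not occur for \eqref{eq}. The algebraic solitons of \eqref{eq} have mass $4\pi\gamma^{-1/2}$, and we write
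$$
m:=M^*-4\pi\gamma^{-\frac12}>0.
$$

\begin{thm}\label{thm:main}
Let $-\frac3{16}<b<0$, and let $X$ be the line or a circle. For any $u_0\in H^1(X)$ with
$$
\int_X|u_0(x)|^2\,dx\le M^*,
$$
the solution of \eqref{eq} is global, and
\begin{equation}\label{exp}
\|u(t)\|_{H^1}\le Ce^{C|t|},\qquad C=C(b,L,\|u_0\|_{H^1}).
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] if $M<M^*$ or $P<m^2/(4L)$, then $u$ is bounded in $H^1$;
\item[(ii)] if $X=\R$ and $P=0$, then $\|u(t)\|_{H^1}\le C(1+|t|)^{1/2}$.
\end{enumerate}
\end{thm}

On the line, (i) is Hayashi's condition \eqref{hayashi}. The global existence statement cannot be derived from \eqref{mass}--\eqref{momentum} alone: at the end of the paper we exhibit an unbounded sequence in $H^1(\R)$ with $M=M^*$ and $E,P\to0$. An earlier example of global existence at a threshold mass is the theorem of Glangetas and Merle \cite{GM} for the Zakharov system, whose mechanism is different.

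Our estimates also restrict blow-up slightly above the threshold.

\begin{thm}\label{thm:above}
Let $-\frac3{16}<b<0$. There are $\delta_0,\kappa_0>0$, depending only on $b$, such that the following holds. If $M=M^*+\delta$ with $0<\delta\le\delta_0$, then
$$
T_\pm\ge\frac1C\log\frac1\delta-C,\qquad C=C(b,L,\|u_0\|_{H^1}).
$$
If moreover $T_+<\infty$, then
$$
\liminf_{t\to T_+}\,(T_+-t)^{\frac12}\|u_x(t)\|_{L^2}\ge\frac{\kappa_0}\delta.
$$
\end{thm}

Hayashi \cite{Ha} conjectured that $M^*$ is the sharp threshold for all solutions to be global and bounded. We do not settle this conjecture. Nor do we decide whether all the solutions in Theorem \ref{thm:main} are bounded.

To describe the proof, we apply the gauge transformation at each fixed time,
\begin{equation}\label{gauge}
v(t,x):=e^{\frac i4\int_0^x|u(t,y)|^2\,dy}u(t,x),\qquad \rho:=|u|^2=|v|^2.
\end{equation}
It turns \eqref{energy} and \eqref{momentum} into
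\begin{equation}\label{EP}
E=\int_X\Big(|v_x|^2-\frac\gamma{16}\rho^3\Big)dx,\qquad
P=\int_X\Big(\frac14\rho^2-\im(\bar vv_x)\Big)dx.
\end{equation}
Our starting point is the key idea of Wu \cite{Wu2}, who built on a device of Banica \cite{Ba}. One evaluates the energy of $e^{-icx/2}v$, with $c$ depending on the solution, and eliminates the cross term by means of the momentum. This gives
\begin{equation}\label{boost}
E+cP+\frac{c^2}4M=\int_X\Big(\big|\partial_x(e^{-icx/2}v)\big|^2+\frac c4\rho^2-\frac\gamma{16}\rho^3\Big)dx.
\end{equation}
Wu combines the boost with the sharp Gagliardo--Nirenberg inequality between $L^4$, $L^6$ and $\dot H^1$ \cite{Ag}. We need the remainder in this step as well. We therefore take $c=\frac\gamma4\|v\|_{L^\infty}^2$ and complete a square, in the manner of Sz.-Nagy \cite{Na}. On the line the result is
$$
E+cP+\frac{c^2}4(M-M^*)=\|w\|_{L^2}^2,
$$
where $w$ is an explicit first order expression in $v$. For $M<M^*$ this bounds $c$. For $M=M^*$ it gives only $\|w\|_{L^2}^2=O(c)$, which is still much smaller than the natural size $c^2$.

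The new part of the argument draws two consequences from this smallness. First, the peak of $|u|$ cannot hold much more than the mass of the algebraic soliton. A mass of about $m$ must lie outside a window of fixed length around the peak. Second, this exterior part oscillates at frequency $\frac c2+O(\sqrt c)$. Hence $c$ can grow only if the exterior part is accelerated. The local conservation of momentum shows that the force acting on it is $O(c)$, and so $c$ grows at most exponentially. Localized masses and momenta in a moving frame are a familiar tool from the study of multi-solitons; see \cite{MMT}.

\section{The proof of Theorem \ref{thm:main}}

We assume that $u_0\ne0$. Unless otherwise stated, $C$ denotes a constant which depends only on $b$. On the circle we regard $u$ as a periodic function on $\R$. Then $v$ is periodic up to a constant phase factor, so all the densities below are well defined on $X$.

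Define the positive continuous function
$$
c(t):=\frac\gamma4\|u(t)\|_{L^\infty}^2.
$$
By \eqref{gauge}, \eqref{EP} and the Sobolev inequality,
\begin{equation}\label{equiv}
\|u_x\|_{L^2}\le|E|^{\frac12}+C\sqrt M\,c,\qquad c\le C\Big(\sqrt M\,\|u_x\|_{L^2}+\frac ML\Big).
\end{equation}
So it is enough to estimate $c(t)$.

The first three lemmas concern a fixed time. Let $x_0$ be any point where $\rho$ attains its maximum $4c/\gamma$, and let $d(x)$ be the distance from $x$ to $x_0$ in $X$. On the line, put $I=\R$ and $\rho_1=0$. On the circle, choose $x_1\in[x_0+\frac L4,x_0+\frac{3L}4]$ with $\rho(x_1)\le2M/L$, and put $I=(x_1-L,x_1)$ and $\rho_1=\rho(x_1)$. In both cases
$$
\Big(x_0-\frac L4,\,x_0+\frac L4\Big)\subset I,\qquad \rho_1\le\frac{2M}L.
$$

For $0\le\rho\le4c/\gamma$, let
$$
\omega(\rho):=\frac14\sqrt{\rho(4c-\gamma\rho)},\qquad G(\rho):=\int_0^\rho\omega(\tau)\,d\tau.
$$
The function $G$ is increasing and of class $C^1$. The graph of $\omega$ is half of an ellipse, and $\omega(\rho)\le\frac12\sqrt{c\rho}$. Hence
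\begin{equation}\label{G}
G\Big(\frac{4c}\gamma\Big)=2G\Big(\frac{2c}\gamma\Big)=\frac{c^2}8M^*,\qquad G(\rho)\le\frac13\sqrt c\,\rho^{\frac32}.
\end{equation}
On $I$ we define
$$
s:=\sgn(x-x_0),\qquad g:=e^{-icx/2}v,\qquad w:=g_x+s\,\omega(\rho)g,\qquad r:=|u|.
$$
Expanding $|w|^2$, and taking the imaginary and the real part of $\bar gw$, we find that almost everywhere
\begin{gather}
|w|^2=|g_x|^2+\frac c4\rho^2-\frac\gamma{16}\rho^3+s\,\partial_xG(\rho),\label{square}\\
\im(\bar vv_x)=\frac c2\rho+\im(\bar gw),\label{imag}\\
|r_x+s\,\omega(\rho)r|\le|w|.\label{real}
\end{gather}
In \eqref{real} we used that $r_x=0$ almost everywhere on $\{r=0\}$.

\begin{lem}\label{lem:identity}
We have
\begin{equation}\label{identity}
\|w\|_{L^2(I)}^2=E+cP+\frac{c^2}4(M-M^*)+2G(\rho_1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{G},
$$
\int_Is\,\partial_xG(\rho)\,dx=2G(\rho_1)-2G\Big(\frac{4c}\gamma\Big)=2G(\rho_1)-\frac{c^2}4M^*.
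$$
Now integrate \eqref{square} over $I$ and use \eqref{boost}.
\end{proof}

We shall also need the local version of this computation. For $x_0\le a\le y$ in $I$,
\begin{equation}\label{local}
\int_a^y\Big(|g_x|^2+\frac c4\rho^2-\frac\gamma{16}\rho^3\Big)dx+G(\rho(y))=\int_a^y|w|^2\,dx+G(\rho(a)).
\end{equation}
The same identity holds for $y\le a\le x_0$, with the integrals taken over $(y,a)$. The integrand on the left is nonnegative, because $\rho\le4c/\gamma$.

Next we use the momentum a second time, to bound the mass near the peak.

\begin{lem}\label{lem:core}
For any bounded interval $J$ with $x_0\in J\subset I$,
\begin{equation}\label{core}
\int_J\rho\,dx\le\frac\gamma2M+\frac{2\pi}{\sqrt\gamma}
+\frac\gamma c\Big(P+\sqrt M\,\|w\|_{L^2}\Big)+2\sqrt{\frac{|J|}c}\,\|w\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma(r)=\int_0^r\sqrt{4c-\gamma\tau^2}\,d\tau$. Then $\Gamma\ge0$ and $\Gamma(r(x_0))=\pi c/\sqrt\gamma$. By \eqref{real}, $\omega(\rho)r\le-sr_x+|w|$. Multiplying by $4\sqrt{4c-\gamma r^2}$, we get
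$$
4c\rho-\gamma\rho^2\le-4s\,\partial_x\Gamma(r)+8\sqrt c\,|w|.
$$
Integration over $J$ gives
$$
4c\int_J\rho\,dx\le\gamma\int_X\rho^2\,dx+\frac{8\pi c}{\sqrt\gamma}+8\sqrt{c|J|}\,\|w\|_{L^2}.
$$
On the other hand, \eqref{EP} and \eqref{imag} show that
$$
\int_X\rho^2\,dx=2cM+4P+4\im\int_I\bar gw\,dx\le2cM+4P+4\sqrt M\,\|w\|_{L^2}.
$$
The last two inequalities imply \eqref{core}.
\end{proof}

For $M=M^*$, the first two terms on the right of \eqref{core} add up to $4\pi\gamma^{-1/2}=M^*-m$. The assumption $b<0$ enters here, through $m>0$.

We now describe the solution at a time when $c$ is large. After rescaling, this means that $c$ is close to $1$ and that
\begin{equation}\label{small}
(M-M^*)_++|P|+|E|+L^{-1}\le\eta
\end{equation}
for some small $\eta>0$.

\begin{lem}\label{lem:shape}
There are $\mu,\eta_1>0$ and $\sigma\in(0,\frac1{50})$, depending only on $b$, with the following property. Assume \eqref{small} with $0<\eta\le\eta_1$, assume $\frac12\le c\le2$, and let $R=\sigma/\eta$. Then $R^{-2}\le\eta\le1$, $R\le L/50$, and
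\begin{gather}
\|w\|_{L^2}^2+\int_{\{d\ge R\}}\big(|g_x|^2+\rho^2\big)\,dx\le C\eta,\label{ext}\\
\int_{\{d\le1\}}\rho\,dx\ge\mu,\qquad \int_{\{d\ge11R\}}\rho\,dx\ge\frac m2.\label{masses}
\end{gather}
Moreover, every interval $J\subset\{d\ge R\}$ of length at most $4R$ satisfies
\begin{equation}\label{dilute}
\int_J\rho\,dx\le\frac\mu4.
\end{equation}
\end{lem}

\begin{proof}
We fix $\sigma$ at the end of the proof and require $\eta_1\le\sigma^3$. The constants $C$ and $\mu$ will not depend on $\sigma$. The bounds on $R$ follow from $\eta\le\sigma^3$ and $L\ge1/\eta$. Note also that $M\le M^*+1$.

By \eqref{G}, $G(\rho_1)\le CL^{-3/2}\le C\eta$. Thus Lemma \ref{lem:identity} gives
\begin{equation}\label{wM}
\|w\|_{L^2}^2\le C\eta,\qquad |M-M^*|\le C\eta.
\end{equation}

Choose $a\in[x_0,x_0+R]$ with $\rho(a)\le M/R$. Then
$$
G(\rho(a))\le C(\eta/\sigma)^{\frac32}\le C\eta.
$$
So for every $y\in I$ with $y\ge a$, both terms on the left of \eqref{local} are at most $C\eta$. Since $G(2c/\gamma)\ge M^*/64$, the bound on the second term forces $\rho(y)\le2c/\gamma$ if $\eta_1$ is small. It follows that $\frac c4\rho^2-\frac\gamma{16}\rho^3\ge\frac c8\rho^2$ to the right of $a$. The bound on the first term now gives
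$$
\int_{I\cap[a,\infty)}\big(|g_x|^2+\rho^2\big)\,dx\le C\eta.
$$
The same argument applies to the left of $x_0$, and \eqref{ext} follows.

By \eqref{real} and \eqref{wM}, $\|r_x\|_{L^2}\le C$. As $r(x_0)\ge\sqrt2$, we have $r\ge1$ on an interval of length $1/C$ centered at $x_0$. This gives the first bound in \eqref{masses}, with $\mu=\mu(b)>0$.

Lemma \ref{lem:core} with $J=[x_0-11R,x_0+11R]$, together with \eqref{wM}, yields
$$
\int_{\{d\ge11R\}}\rho\,dx\ge m-C\sqrt\eta-C\sqrt{R\eta}\ge m-C\sqrt\sigma.
$$
Finally, by \eqref{ext} and the Cauchy--Schwarz inequality, the integral in \eqref{dilute} is at most $C\sqrt{R\eta}=C\sqrt\sigma$. We conclude by choosing $\sigma$ with $C\sqrt\sigma\le\min\{m/2,\mu/4\}$.
\end{proof}

We turn to the time evolution. With $p=\im(\bar uu_x)$, equation \eqref{eq} gives
\begin{align*}
\partial_t\rho+\partial_x\Big(2p+\frac12\rho^2\Big)&=0,\\
\partial_tp+\partial_x\Big(2|u_x|^2+\rho p-\frac{2b}3\rho^3-\frac12\rho_{xx}\Big)&=0.
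\end{align*}
In terms of $v$, the two fluxes are $2\im(\bar vv_x)$ and $2|v_x|^2-\frac\gamma8\rho^3-\frac12\rho_{xx}$. We write these laws in the frame which moves with speed one. Let
$$
f:=e^{-ix/2}v,\qquad j:=\im(\bar ff_x)=\im(\bar vv_x)-\frac12\rho.
$$
Then $p-\frac12\rho=j-\frac14\rho^2$ and $|v_x|^2=|f_x|^2+j+\frac14\rho$. Therefore, if $\varphi$ is smooth on $X$ and bounded together with its derivatives,
\begin{align}
\frac d{dt}\int_X\varphi\,\rho\,dx&=2\int_X\varphi'j\,dx,\label{law1}\\
\frac d{dt}\int_X\varphi\Big(j-\frac14\rho^2\Big)dx
&=\int_X\varphi'\Big(2|f_x|^2+\frac14\rho^2-\frac\gamma8\rho^3\Big)dx-\frac12\int_X\varphi'''\rho\,dx,\label{law2}
\end{align}
where $\varphi$ and its derivatives are evaluated at $x-t$. The computation is valid for $H^2$-solutions. Every integral in \eqref{law1} and \eqref{law2} is continuous on $H^1$, so the identities extend to $H^1$-solutions by approximation.

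The point of this frame is that $\varphi'$ in \eqref{law2} multiplies only quantities controlled by \eqref{ext}, as long as $c$ is close to $1$. Indeed, by \eqref{imag} and the definitions of $f$ and $g$,
\begin{equation}\label{fg}
j=\frac{c-1}2\rho+\im(\bar gw),\qquad |f_x|\le|g_x|+\frac{|c-1|}2|u|.
\end{equation}

\begin{lem}\label{lem:step}
There are $K\ge1$ and $\theta,\eta_0>0$, depending only on $b$, with $3K\sqrt{\eta_0}\le1$, such that the following holds. If $c(0)=1$ and \eqref{small} holds with $0<\eta\le\eta_0$, then
\begin{equation}\label{step}
|c(t)-1|\le K\sqrt\eta
\end{equation}
for all $t\in(-T_-,T_+)$ with $|t|\le\theta\eta^{-3/2}$.
\end{lem}

\begin{proof}
We choose $K$ and $\theta$ below, and set $\eta_0=\min\{\eta_1,(3K)^{-2}\}$. The constants $C$ do not depend on $K$ or $\theta$. By the symmetry $u(t,x)\mapsto\bar u(-t,-x)$, it is enough to consider $t\ge0$. After a translation we may take $x_0(0)=0$.

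Suppose that \eqref{step} holds on $[0,t_1]$, where $t_1<T_+$ and $t_1\le\theta\eta^{-3/2}$. We show that it then holds there with $K/2$ in place of $K$. Since $c$ is continuous, this will prove the lemma. Lemma \ref{lem:shape} applies at each time in $[0,t_1]$, with the same $R=\sigma/\eta$, and
\begin{equation}\label{time}
\frac{t_1}R\le\frac{C\theta}{\sqrt\eta}.
\end{equation}
Fix a smooth function $\chi$ with $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. On the circle, the cut-off functions below are extended periodically; this is possible because $8R<L/2$.

\emph{Step 1. The peak stays near $x=t$.} By \eqref{fg}, \eqref{ext} and \eqref{step}, $\|j\|_{L^1}\le CK\sqrt\eta$. We apply \eqref{law1} with $\varphi=\chi(\cdot/R)$. Using \eqref{masses} at time zero, and then \eqref{time}, we obtain
$$
\int_X\chi\Big(\frac{x-t}R\Big)\rho(t,x)\,dx\ge\mu-CK\sqrt\eta\,\frac{t_1}R\ge\mu-CK\theta.
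$$
We require $CK\theta\le\mu/2$. Then the interval $[t-2R,t+2R]$ carries mass at least $\mu/2$ at time $t$. By \eqref{dilute}, it is not contained in $\{d\ge R\}$. Hence, for any choice of the maximum point $x_0(t)$,
\begin{equation}\label{peak}
\dist(x_0(t),t)\le3R,\qquad 0\le t\le t_1.
\end{equation}

\emph{Step 2. The momentum of the exterior part.} Let $\psi=1-\chi(\cdot/(4R))$ and
$$
Q(t):=\int_X\psi(x-t)\Big(j-\frac14\rho^2\Big)dx.
$$
By \eqref{peak}, the function $\psi(x-t)$ is supported in $\{d\ge R\}$ and equals $1$ on $\{d\ge11R\}$. So \eqref{ext}, \eqref{masses} and \eqref{fg} give
\begin{equation}\label{Q}
\Big|Q(t)-\frac{c(t)-1}2\int_X\psi(x-t)\rho\,dx\Big|\le C\sqrt\eta,
\qquad\int_X\psi(x-t)\rho\,dx\ge\frac m2.
\end{equation}
In particular, $|Q(0)|\le C\sqrt\eta$. Next, we have $\rho\le8/\gamma$, and by \eqref{fg}, \eqref{ext} and \eqref{step},
$$
\int_{\{d\ge R\}}\big(|f_x|^2+\rho^2+\rho^3\big)\,dx\le CK^2\eta.
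$$
Since $R^{-2}\le\eta$, the identity \eqref{law2} yields
$$
|Q'(t)|\le\frac{CK^2\eta}R+\frac C{R^3}\le\frac{CK^2\eta}R.
$$
We integrate in time and use \eqref{time}, to get $|Q(t)|\le C(1+K^2\theta)\sqrt\eta$. Inserting this in \eqref{Q}, we find a constant $C_1=C_1(b)\ge1$ such that
$$
|c(t)-1|\le C_1(1+K^2\theta)\sqrt\eta,\qquad 0\le t\le t_1.
$$
Take $K=4C_1$. Then take $\theta\le K^{-2}$ small enough for Step 1. With these choices $|c(t)-1|\le\frac K2\sqrt\eta$, as required.
\end{proof}

By iterating Lemma \ref{lem:step}, we bound from below the time needed for $c$ to double.

\begin{lem}\label{lem:double}
There is $\kappa=\kappa(b)>0$ such that the following holds. Suppose that $c(t')=N$ and $c(t'')=2N$, and that
\begin{equation}\label{smallN}
(M-M^*)_++\frac{|P|+L^{-1}}N+\frac{|E|}{N^2}\le\eta
\end{equation}
for some $\eta\in(0,\eta_0]$. Then
$$
|t''-t'|\ge\frac\kappa{\eta^2N^2}.
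$$
\end{lem}

\begin{proof}
By time reversal, we may assume that $t'<t''$. Put $h=3K\sqrt\eta\le1$ and $n=\lfloor1/h\rfloor\ge1/(2h)$. For $0\le k\le n$, let $N_k=(1+kh)N$, and let $t_k$ be the first time in $[t',t'']$ at which $c=N_k$. Then $t_0<t_1<\dots<t_n$.

The scaling \eqref{scaling} multiplies $c$, $P$ and $L^{-1}$ by $\lambda$, multiplies $E$ by $\lambda^2$, and preserves $M$. We use it with $\lambda=1/N_k$, taking $t_k$ as the origin of time. Since $N_k\ge N$, the rescaled solution satisfies \eqref{small}. Lemma \ref{lem:step} then shows that
$$
c(t)\le N_k(1+K\sqrt\eta)\le N_k+2K\sqrt\eta\,N<N_{k+1}
$$
for $k<n$ and $0\le t-t_k\le\theta\eta^{-3/2}N_k^{-2}$. Thus $t_{k+1}-t_k\ge\theta\eta^{-3/2}(2N)^{-2}$. Summing over $k$, we obtain the lemma with $\kappa=\theta/(24K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\begin{equation}\label{B}
B:=1+|E|+|P|+L^{-1},\qquad N_*:=\max\{1,\,c(0),\,B/\eta_0\}.
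\end{equation}
Both are bounded in terms of $b$, $L$ and $\|u_0\|_{H^1}$. Since $M\le M^*$, condition \eqref{smallN} holds with $\eta=B/N\le\eta_0$ for every $N\ge N_*$. By Lemma \ref{lem:double}, the passage of $c$ from $N$ to $2N$ takes time at least $\kappa/B^2$. Hence $c(t)\ge2^nN_*$ implies $|t|\ge n\kappa/B^2$. It follows that
$$
c(t)\le2N_*\,2^{B^2|t|/\kappa},\qquad t\in(-T_-,T_+).
$$
By \eqref{equiv} and the blow-up alternative, $T_\pm=\infty$ and \eqref{exp} holds.

If $X=\R$ and $P=0$, we may take $\eta=B/N^2$ instead. When $c(t)\ge2N_*$, we apply Lemma \ref{lem:double} with $N=c(t)/2$ and get $|t|\ge\kappa c(t)^2/(4B^2)$. This proves (ii).

It remains to prove (i). Suppose that $c\to\infty$ along a sequence of times. In the rest of the proof, the constants may depend on $u_0$ and $L$. By \eqref{G} and Lemma \ref{lem:identity},
$$
0\le\|w\|_{L^2}^2=\frac{c^2}4(M-M^*)+cP+O(\sqrt c).
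$$
Thus $M=M^*$ and $P\ge0$, which proves (i) on the line.

On the circle, fix $0<\ell<L/4$ and let $J=[x_0-\ell,x_0+\ell]$. Lemma \ref{lem:core} gives
$$
\int_{I\setminus J}\rho\,dx\ge m-C\sqrt\ell-o(1),
$$
with $C$ independent of $\ell$. On each side of $x_0$ there is a point $a\in J$ with $\rho(a)\le M/\ell$, and so $G(\rho(a))=o(c)$. We use \eqref{local} on both sides. It shows first that $G(\rho)=O(c)$ on $I\setminus J$. As $c^{-2}G(\rho)$ is a fixed increasing function of $\rho/c$, this means that $\rho=o(c)$ uniformly on $I\setminus J$. It then shows that
$$
\frac c4(1-o(1))\int_{I\setminus J}\rho^2\,dx\le\|w\|_{L^2}^2+o(c)=cP+o(c).
$$
By the Cauchy--Schwarz inequality, $(m-C\sqrt\ell)^2\le4LP$ for all small $\ell$. Letting $\ell\to0$, we get $P\ge m^2/(4L)$. This proves (i) and completes the proof of the theorem.
\end{proof}

\section{The proof of Theorem \ref{thm:above}}

Let $\delta_0=\eta_0/2$, and define $B$ and $N_*$ by \eqref{B}. We may assume that $T_+<\infty$; negative times are treated in the same way. Then $c(t)\to\infty$ as $t\to T_+$, by \eqref{equiv}. In particular, $c$ passes through all the values $2^kN_*$, $k\ge0$.

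If $N_*\le N\le1/\delta$, then \eqref{smallN} still holds with $\eta=B/N$. There are at least $\log_2\frac1{\delta N_*}$ integers $k\ge0$ with $2^kN_*\le1/\delta$. For each of them, the passage from $2^kN_*$ to $2^{k+1}N_*$ takes time at least $\kappa/B^2$. Hence
$$
T_+\ge\frac\kappa{B^2}\log_2\frac1{\delta N_*}.
$$

For $t$ close to $T_+$, condition \eqref{smallN} holds with $N=c(t)$ and $\eta=2\delta$. Since $c$ takes the value $2c(t)$ at some time in $(t,T_+)$, Lemma \ref{lem:double} gives
$$
T_+-t\ge\frac\kappa{4\delta^2c(t)^2}.
$$
Together with the second inequality in \eqref{equiv}, this proves the theorem.

\medskip
Finally, we explain why the local conservation laws were needed. Let $X=\R$ and
$$
W(x)=2(x^2+\gamma)^{-\frac12}.
$$
The function $v=e^{ix/2}W$ is the profile of an algebraic soliton. For this function $c=1$ and $w=0$, and
$$
\int_\R W^2\,dx=M^*-m,\qquad\int_\R W^4\,dx=2M^*,
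$$
$$
\int_\R\Big(W_x^2+\frac14W^4-\frac\gamma{16}W^6\Big)dx=\frac{M^*}4.
$$
Take a real Schwartz function $h$ with $\int_\R h^2\,dx=m$, and set
$$
v_n(x)=e^{ix/2}\big(W(x)+in^{-\frac12}h(x/n)\big).
$$
Then $v_n$ has mass exactly $M^*$. The added term tends to zero in $\dot H^1\cap L^4\cap L^6$. Therefore \eqref{EP} gives
$$
P(v_n)\to\frac14\int_\R W^4\,dx-\frac12M^*=0,
$$
and \eqref{boost} with $c=1$ gives $E(v_n)\to0$. Now rescale $v_n$ by \eqref{scaling}, with $\lambda_n\to\infty$ so slowly that $\lambda_nP(v_n)$ and $\lambda_n^2E(v_n)$ still tend to zero, and undo the gauge transformation. The resulting sequence is unbounded in $H^1$, while $M=M^*$ and $E,P\to0$. So at the threshold mass there is no $H^1$-bound which is locally uniform in the three conserved quantities. Theorem \ref{thm:main} shows that a solution cannot run through such a sequence in finite time.

\begin{thebibliography}{99}

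\bibitem{Ag} M. Agueh, Sharp Gagliardo--Nirenberg inequalities and mass transport theory, J. Dynam. Differential Equations 18 (2006), 1069--1093.

\bibitem{BP} H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation, Invent. Math. 229 (2022), 639--688.

\bibitem{BP2} H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation on the circle, arXiv:2609.10005.

\bibitem{Ba} V. Banica, Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 139--170.

\bibitem{FHI} N. Fukaya, M. Hayashi and T. Inui, A sufficient condition for global existence of solutions to a generalized derivative nonlinear Schr\"odinger equation, Anal. PDE 10 (2017), 1149--1167.

\bibitem{GM} L. Glangetas and F. Merle, Concentration properties of blow-up solutions and instability results for Zakharov equation in dimension two. Part II, Comm. Math. Phys. 160 (1994), 349--389.

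\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c san, Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$, arXiv:2204.12548.

\bibitem{Ha} M. Hayashi, Potential well theory for the derivative nonlinear Schr\"odinger equation, Anal. PDE 14 (2021), 909--944.

\bibitem{HO92} N. Hayashi and T. Ozawa, On the derivative nonlinear Schr\"odinger equation, Phys. D 55 (1992), 14--36.

\bibitem{HO94} N. Hayashi and T. Ozawa, Finite energy solutions of nonlinear Schr\"odinger equations of derivative type, SIAM J. Math. Anal. 25 (1994), 1488--1503.

\bibitem{He} S. Herr, On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition, Int. Math. Res. Not. 2006, Art. ID 96763.

\bibitem{KN} D. J. Kaup and A. C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978), 798--801.

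\bibitem{KW} S. Kwon and Y. Wu, Orbital stability of solitary waves for derivative nonlinear Schr\"odinger equation, J. Anal. Math. 135 (2018), 473--486.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations, Duke Math. J. 133 (2006), 405--466.

\bibitem{Me} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power, Duke Math. J. 69 (1993), 427--454.

\bibitem{Mj} E. Mj{\o}lhus, On the modulational instability of hydromagnetic waves parallel to the magnetic field, J. Plasma Phys. 16 (1976), 321--334.

\bibitem{MO} R. Mosincat and T. Oh, A remark on global well-posedness of the derivative nonlinear Schr\"odinger equation on the circle, C. R. Math. Acad. Sci. Paris 353 (2015), 837--841.

\bibitem{Oz} T. Ozawa, On the nonlinear Schr\"odinger equations of derivative type, Indiana Univ. Math. J. 45 (1996), 137--163.

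\bibitem{SWY} J. Shen, Y. Wu and C. Yang, Orbital stability of solitary wave solutions of the derivative nonlinear Schr\"odinger equation in the endpoint case, arXiv:2610.15507.

\bibitem{Na} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\bibitem{Ta} H. Takaoka, Remarks on blow-up criteria for the derivative nonlinear Schr\"odinger equation under the optimal threshold setting, arXiv:2012.04988.

\bibitem{We} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{Wu1} Y. Wu, Global well-posedness for the nonlinear Schr\"odinger equation with derivative in energy space, Anal. PDE 6 (2013), 1989--2002.

\bibitem{Wu2} Y. Wu, Global well-posedness on the derivative nonlinear Schr\"odinger equation, Anal. PDE 8 (2015), 1101--1112.

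\end{thebibliography}

\end{document}
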